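\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\def\fka{{\mathfrak a}}
\def\fkb{{\mathfrak b}}
\def\fkm{{\mathfrak m}}
\def\fkn{{\mathfrak n}}
\def\fkp{{\mathfrak p}}
\def\fkq{{\mathfrak q}}
\def\fkM{{\mathfrak M}}
\DeclareMathOperator{\ord}{ord}

\title{Loewy length and orders along a flag of prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a parameter ideal in a Noetherian local ring of dimension $d$, and suppose that $Q$ contains the $N$-th power of the maximal ideal. We prove that the orders of $Q$ along the members of any flag of subvarieties add up to at most $N+d-1$. The bound is sharp, holds in every characteristic, and extends to modules of finite length and finite projective dimension. As a consequence, we bound the Loewy length from below in terms of the order and the \L ojasiewicz exponent.
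\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fkm)$ be a Noetherian local ring of dimension $d>0$, and let $I$ be an $\fkm$-primary ideal. By a \emph{flag} in $R$ we mean a chain of prime ideals
$$\fkp_d\subset\fkp_{d-1}\subset\dots\subset\fkp_1\subset\fkp_0=\fkm$$
with $\dim R/\fkp_i=i$ for all $i$. For ideals $\fka$ and $\fkp$ of $R$ we put
$$\ord_I(\fka;\fkp)=\sup\{k/l \mid k\geq0,\ l\geq1,\ \fka^l\subseteq I^k+\fkp\}.$$
This is Samuel's asymptotic $I$-adic order of $\fka$ on $R/\fkp$. The \emph{Loewy length} of a module $M$ of finite length is the least $N$ with $\fkm^NM=0$.

If $Q$ is generated by a regular sequence of forms of degrees $\delta_1,\dots,\delta_d$ in $d$ variables, then the Loewy length $N$ of the quotient satisfies Macaulay's formula $\delta_1+\dots+\delta_d=N+d-1$. In a regular local ring, the determinantal description of the socle \cite{W} gives an inequality in which the degrees are replaced by the orders of the generators. This is far from sharp when the initial forms are not a regular sequence. In the graded case the degrees can also be read off as the orders of $Q$ along a suitable flag, and it is natural to ask whether these orders control $N$ in general.

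The closest earlier work that we know is that of Huneke, Musta\c t\u a, Takagi and Watanabe \cite{HMTW}. They study containments $I^N\subseteq Q$ by means of F-thresholds. In particular, they show that for $Q\subseteq I$ in a formally equidimensional ring of prime characteristic, the F-threshold equals $d$ exactly when $I$ is integral over $Q$. Comparisons of degrees for homogeneous ideals are carried out there and in \cite{HTW}. Our main result is the following, where $I_1(\partial)$ denotes the ideal generated by the entries of a matrix $\partial$.

\begin{Theorem}\label{main}
Let $(R,\fkm)$ be a Noetherian local ring of dimension $d>0$. Let $I$ be an $\fkm$-primary ideal, $N$ a positive integer, and $\fkp_d\subset\dots\subset\fkp_0$ a flag in $R$.
\begin{enumerate}
\item[$(1)$] If $Q$ is a parameter ideal containing $I^N$, then
$$\sum_{i=1}^d\ord_I(Q;\fkp_i)\leq N+d-1.$$
\item[$(2)$] Suppose that $R$ is Cohen-Macaulay. Let $M\neq0$ be a finitely generated module of finite projective dimension with $I^NM=0$, and let $(F_\bullet,\partial_\bullet)$ be its minimal free resolution. Then
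$$\sum_{i=1}^d\ord_I(I_1(\partial_i);\fkp_i)\leq N+d-1.$$
\end{enumerate}
\end{Theorem}

No assumption is made on the characteristic of $R$ or on the singularities of the rings $R/\fkp_i$. For the coordinate flag $\fkp_i=(x_{i+1},\dots,x_d)$ in a power series ring and $I=\fkm$, part (1) is elementary. One writes each generator of $Q$ as $\sum_ix_ib_i$, with $b_i$ a series in $x_1,\dots,x_i$, and takes the determinant of the coefficients. The general statement is not elementary: for $I=(x_1,\dots,x_d)$ and $Q=(x_1^t,\dots,x_d^t)$ it says that $(x_1\cdots x_d)^{t-1}\notin Q$, which is the monomial theorem.

Recall that the \emph{\L ojasiewicz exponent} of an $\fkm$-primary ideal $Q$ with respect to $I$ is
$$L_I(Q)=\inf\{k/l\mid I^k\subseteq\overline{Q^l}\},$$
where the bar denotes integral closure (see \cite{LT}). The containment $I^N\subseteq Q$ trivially gives $N\geq L_I(Q)$. Choosing the curve in the flag suitably, we obtain the following improvement.

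\begin{Corollary}\label{loj}
Suppose that $R$ is formally equidimensional. Let $Q$ be a parameter ideal containing $I^N$, and put $a=\ord_I(Q;0)$. Then
$$N\geq L_I(Q)+(d-1)(a-1).$$
\end{Corollary}

We should be plain about the scope of these results. The question answered by Theorem \ref{main} is our own formulation, so this note falls short of settling a conjecture from the literature. In particular, it proves neither the multiplicity conjecture of \cite{HMTW} nor the conjecture of Huneke, Polini and Ulrich \cite{HPU} on the Loewy length of licci ideals. What it provides is a sharp inequality that we have not found elsewhere.

The proof compares a Koszul complex with $F_\bullet$, as in Hochster's work on the canonical element \cite{Ho}. It also uses big Cohen-Macaulay algebras over Rees algebras, a device familiar from theorems of Brian\c con-Skoda type (see \cite{HH,HM}). The additional point is to use a different Rees algebra in each homological degree, moving one step down the flag each time. Section 2 constructs the algebras that we need. In section 3 we deduce Theorem \ref{main} from a statement about chain maps (Theorem \ref{general}).

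\section{Preliminaries}

A \emph{Cohen-Macaulay algebra} over a Noetherian local ring is an algebra, not necessarily Noetherian, on which every system of parameters is a regular sequence. This includes the requirement that the maximal ideal does not generate the unit ideal. We will use the following theorem of Andr\'e \cite[Theorem 1.2.1]{A}. Its equal characteristic case goes back to Hochster and Huneke \cite{HH}.

\begin{Theorem}\label{andre}
Let $S_0\to S_1\to\dots\to S_n$ be a sequence of local homomorphisms of complete Noetherian local domains. Then there are Cohen-Macaulay $S_i$-algebras $B_i$ and homomorphisms $B_0\to B_1\to\dots\to B_n$ making the resulting diagram commutative.
\end{Theorem}

In the next proposition, an element and its images under the given homomorphisms are denoted by the same letter.

\begin{Proposition}\label{tower}
Let $(R,\fkm)$ be a complete Noetherian local domain of dimension $d>0$, with an $\fkm$-primary ideal $I$ and a flag $0=\fkp_d\subset\dots\subset\fkp_0$. Let $x_1,\dots,x_d\in I$ be such that $x_1,\dots,x_i$ generate a reduction of $I(R/\fkp_i)$ for each $i$. Let $\fka_1,\dots,\fka_d\subseteq\fkm$ be ideals, and let $l\geq1$ and $k_1,\dots,k_d\geq0$ be integers with $\fka_i^l\subseteq I^{k_i}+\fkp_i$.

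Then there are homomorphisms of $R$-algebras
$$C\to C_d\to C_{d-1}\to\dots\to C_0$$
and elements $u,z_1,\dots,z_d\in C_d$ with the following properties:
\begin{enumerate}
\item[$(1)$] $x_1,\dots,x_d$ is a regular sequence on $C$;
\item[$(2)$] $x_j=u^lz_j$ in $C_d$ for all $j$;
\item[$(3)$] for $0\leq i\leq d$, any positive powers of $u,z_1,\dots,z_i$, taken in any order, form a regular sequence on $C_i$;
\item[$(4)$] $\fka_iC_i\subseteq u^{k_i}C_i$ for $1\leq i\leq d$, and $\fkm C_0=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $t$ be a variable, and put $u=t^{-1}$ and $z_j=x_jt^l$. For $0\leq j\leq d$, let $T_j$ be the $R/\fkp_j$-subalgebra of $(R/\fkp_j)[t,t^{-1}]$ generated by $u$, by $It^l$, and by the $\fka_it^{k_i}$ with $\max(j,1)\leq i\leq d$. Reduction modulo $\fkp_{j-1}$ maps $T_j$ into $T_{j-1}$. Note that $T_0=(R/\fkm)[u]$.

The elements of positive degree in $T_j$ have their coefficients in $\fkm$. Therefore $\fkm$ and the homogeneous elements of nonzero degree generate a maximal ideal $\fkM_j$ of $T_j$, with residue field $R/\fkm$. The domain $T_j$ is finitely generated, of transcendence degree one, over the complete local domain $R/\fkp_j$. By the dimension formula \cite[Theorem 15.6]{M}, the height of $\fkM_j$ is $j+1$.

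We claim that $\fkM_j$ is the radical of $(u,z_1,\dots,z_j)T_j$. This radical contains $\fkm$, because $I\subseteq u^lT_j$. It contains $It^l$, because $x_1,\dots,x_j$ generate a reduction of $I(R/\fkp_j)$. Finally, let $f\in\fka_i$ with $i\geq j$ and $k_i>0$. Since $\fkp_i\subseteq\fkp_j$, we have $f^l\in I^{k_i}+\fkp_j$, and so $(ft^{k_i})^l\in(It^l)^{k_i}T_j$. This proves the claim.

Let $\widehat T_j$ be the $\fkM_j$-adic completion of $T_j$. It is equidimensional, since $T_j$ is a universally catenary domain \cite[Theorem 31.7]{M}. Put $P_0=0\subset\widehat T_0$. For $j=1,\dots,d$ in turn, choose a minimal prime $P_j$ of $\widehat T_j$ contained in the inverse image of $P_{j-1}$. We obtain local homomorphisms of complete local domains
$$R\to\widehat T_d/P_d\to\dots\to\widehat T_0/P_0,$$
and $u,z_1,\dots,z_j$ is a system of parameters of $\widehat T_j/P_j$.

Let $C\to C_d\to\dots\to C_0$ be given by Theorem \ref{andre}. Properties (1) and (3) hold because these algebras are Cohen-Macaulay. Properties (2) and (4) already hold in the rings $T_j$.
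\end{proof}

\begin{Lemma}\label{colon}
Let $x_1,\dots,x_d$ be a regular sequence on a ring $C$, and let $N\geq1$. Put $J=(x_1,\dots,x_d)C$ and $J^{[N]}=(x_1^N,\dots,x_d^N)C$. Then
$$J^{[N]}:J^N\subseteq J^{[N]}+J^{(d-1)(N-1)}.$$
\end{Lemma}

\begin{proof}
Let $w\in J^{[N]}:J^N$, and suppose that $w\in J^{[N]}+J^k$ with $k<(d-1)(N-1)$. It suffices to show that $w\in J^{[N]}+J^{k+1}$. Write $w\equiv\sum c_\alpha x^\alpha$ modulo $J^{[N]}$, where $|\alpha|=k$ and all $\alpha_j\leq N-1$.

Fix one $\alpha$ and put $\gamma=(N-1,\dots,N-1)-\alpha$. Then $|\gamma|\geq N$, so that $x^\gamma w\in J^{[N]}$. For every other exponent $\alpha'$ in the sum, $\alpha'_j>\alpha_j$ for some $j$, whence $x^{\gamma+\alpha'}\in J^{[N]}$. It follows that $c_\alpha(x_1\cdots x_d)^{N-1}\in J^{[N]}$. As the sequence is regular, $c_\alpha\in J$.
\end{proof}

The last lemma is the usual curve criterion for integral dependence, in the form needed for Corollary \ref{loj}.

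\begin{Lemma}\label{curve}
Let $(R,\fkm)$ be a complete Noetherian local ring, and let $I$ and $Q$ be $\fkm$-primary ideals. Let $k,l\geq1$ be such that $I^k\not\subseteq\overline{Q^l}$. Then there is a prime ideal $\fkp$ with $\dim R/\fkp=1$ and $\ord_I(Q;\fkp)>k/l$.
\end{Lemma}

\begin{proof}
Put $\fkb=Q^l$ and choose $r\in I^k\setminus\overline{\fkb}$. Integral dependence can be tested modulo the minimal primes, so we may assume that $R$ is a domain. Then $\fkb/r$ generates a proper ideal of $S=R[\fkb/r]$. Let $\fkn$ be a maximal ideal of $S$ containing it. We have $\fkn\cap R=\fkm$, and $S/\fkn$ is finite over $R/\fkm$.

Choose a prime $\fkq\subset\fkn$ with $r\notin\fkq$ and $\dim(S/\fkq)_\fkn=1$, and put $\fkp=\fkq\cap R$. The domains $R/\fkp$ and $S/\fkq$ have the same fraction field, and the dimension formula gives $\dim R/\fkp=1$. The normalization $V$ of $R/\fkp$ is a discrete valuation ring, finite over $R/\fkp$. A valuation ring of the fraction field that dominates $(S/\fkq)_\fkn$ contains $V$, and hence equals $V$. If $v$ denotes its valuation, we get
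$$l\,v(Q)>v(r)\geq k\,v(I).$$

Finally, the conductor of $R/\fkp$ contains all elements of value at least some constant $c$. Thus $Q^{l'}\subseteq I^{k'}+\fkp$ whenever $l'v(Q)\geq k'v(I)+c$. Therefore $\ord_I(Q;\fkp)\geq v(Q)/v(I)>k/l$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We write $K_\bullet(x^N)$ for the Koszul complex on $x_1^N,\dots,x_d^N$, and $e_1,\dots,e_d$ for the standard basis of $K_1(x^N)$. Both parts of Theorem \ref{main} will follow from the next result.

\begin{Theorem}\label{general}
Let $R$, $I$, the flag, and $x_1,\dots,x_d$ be as in Proposition \ref{tower}. Put $J=(x_1,\dots,x_d)$, and let $N\geq1$. Let $(F_\bullet,\partial_\bullet)$ be a complex of finitely generated free $R$-modules with $\partial F_\bullet\subseteq\fkm F_\bullet$. Suppose that there is a chain map $\psi:K_\bullet(x^N)\to F_\bullet$ such that
\begin{enumerate}
\item[$(i)$] $\psi(1)\notin\fkm F_0$;
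\item[$(ii)$] $J^N\psi(e_1\wedge\dots\wedge e_d)\subseteq(x_1^N,\dots,x_d^N)F_d$.
\end{enumerate}
Then
$$\sum_{i=1}^d\ord_I(I_1(\partial_i);\fkp_i)\leq N+d-1.$$
\end{Theorem}

\begin{proof}
Put $\fka_i=I_1(\partial_i)$. Let $l\geq1$ and $k_1,\dots,k_d\geq0$ be integers with $\fka_i^l\subseteq I^{k_i}+\fkp_i$ for all $i$. The fractions in the definitions of the $d$ orders can be brought to a common denominator, so it suffices to prove that
$$k_1+\dots+k_d\leq l(N+d-1).$$

Take $C\to C_d\to\dots\to C_0$ and $u,z_1,\dots,z_d$ as in Proposition \ref{tower}. Since $u$ is a nonzerodivisor on $C_i$, we may regard $C_i$ as a subring of $C_i'=C_i[1/u]$. Put $b_0=\psi(1)$ and $b_i=\psi(e_1\wedge\dots\wedge e_i)$ for $1\leq i\leq d$. As $\psi$ is a chain map,
\begin{equation}\label{koszul}
\partial b_i\equiv(-1)^{i-1}x_i^Nb_{i-1}\pmod{(x_1^N,\dots,x_{i-1}^N)F_{i-1}}.
\end{equation}
Define integers $\lambda_d,\dots,\lambda_0$ by
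$$\lambda_d=l(d-1)(N-1),\qquad\lambda_{i-1}=\lambda_i+k_i-lN.$$
Then $\lambda_0=k_1+\dots+k_d-l(N+d-1)$, and we have to show that $\lambda_0\leq0$.

We prove by descending induction on $i$ that, in $F_i\otimes C_i'$,
\begin{equation}\label{claim}
b_i\in u^{\lambda_i}(F_i\otimes C_i)+(z_1^N,\dots,z_i^N)(F_i\otimes C_i')+\partial(F_{i+1}\otimes C_i').
\end{equation}

By (ii) and Lemma \ref{colon}, the coordinates of $b_d$ lie in
$$(x_1^N,\dots,x_d^N)C+J^{(d-1)(N-1)}C.$$
Mapping to $C_d$, where $x_j=u^lz_j$, we obtain (\ref{claim}) for $i=d$.

Now assume (\ref{claim}) for some $i\geq1$. Put $D=C_i/(z_1^N,\dots,z_{i-1}^N)C_i$ and $D'=D[1/u]$. By Proposition \ref{tower} (3), the sequence $u^n,z_i^N$ is regular on $D$ for every $n\geq1$. Consequently $D\subseteq D'$, and $z_i^N$ is a nonzerodivisor on $D'/D$. Multiplying by a power of $u$, we see that $z_i^N$ is a nonzerodivisor on $D'/u^\lambda D$ for every integer $\lambda$.

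In $F_i\otimes D'$ we can write
$$b_i=u^{\lambda_i}c+z_i^Nb+\partial b'$$
with $c\in F_i\otimes D$, $b\in F_i\otimes D'$ and $b'\in F_{i+1}\otimes D'$. We apply $\partial$ to this equation. The elements $x_1^N,\dots,x_{i-1}^N$ vanish in $D$, and $x_i^N=u^{lN}z_i^N$. So (\ref{koszul}) yields
$$z_i^N\left((-1)^{i-1}u^{lN}b_{i-1}-\partial b\right)=u^{\lambda_i}\partial c.$$
The entries of $\partial_i$ lie in $u^{k_i}D$ by Proposition \ref{tower} (4). The right-hand side therefore belongs to $u^{\lambda_i+k_i}(F_{i-1}\otimes D)$. Cancelling $z_i^N$ and dividing by $u^{lN}$, we get
$$b_{i-1}\in u^{\lambda_{i-1}}(F_{i-1}\otimes D)+\partial(F_i\otimes D').$$
We lift this relation to $F_{i-1}\otimes C_i'$ and apply the homomorphism $C_i'\to C_{i-1}'$. The result is (\ref{claim}) for $i-1$.

Consider finally (\ref{claim}) for $i=0$. Since $\fkm C_0=0$, the differential of $F_\bullet\otimes C_0'$ is zero. Hence $b_0\in u^{\lambda_0}(F_0\otimes C_0)$. By (i), some coordinate of $b_0$ is a unit of $R$, so that $1\in u^{\lambda_0}C_0$. As $uC_0\neq C_0$, this forces $\lambda_0\leq0$.
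\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce to the case where $R$ is complete with infinite residue field. Let $R'$ be the completion of $R[X]_{\fkm R[X]}$. By going-down, there is a chain of primes
$$\fkp_d'\subset\dots\subset\fkp_0'=\fkm R'$$
lying over the given flag. This chain shows that $\dim R'/\fkp_i'\geq i$, whereas $\dim R'/\fkp_iR'=i$. It is therefore a flag in $R'$. The hypotheses pass to $R'$, and the orders can only increase. We may thus replace $R$ by $R'$.

Since the residue field is infinite, $i$ general elements of $I$ generate a reduction of $I(R/\fkp_i)$. Choose $x_1,\dots,x_d\in I$ so that $x_1,\dots,x_i$ have this property for every $i$, and put $J=(x_1,\dots,x_d)$. In each of the two cases we construct a chain map $\psi$ over $R$ satisfying (i) and (ii). These conditions persist modulo $\fkp_d$, so Theorem \ref{general}, applied to $R/\fkp_d$, will finish the proof.

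(1): Let $Q=(f_1,\dots,f_d)$, and let $F_\bullet$ be the Koszul complex on $f_1,\dots,f_d$. Then $I_1(\partial_i)=Q$ for $1\leq i\leq d$. Write $x_j^N=\sum_hc_{jh}f_h$. The exterior powers of the matrix $(c_{jh})$ define a chain map $\psi:K_\bullet(x^N)\to F_\bullet$ with $\psi(1)=1$. Its component in degree $d$ is $\det(c_{jh})$. By Cramer's rule,
$$Q\det(c_{jh})\subseteq(x_1^N,\dots,x_d^N).$$
As $J^N\subseteq Q$, condition (ii) holds.

(2): Here $F_{d+1}=0$. Choose $m\in M\setminus\fkm M$. The homomorphism $R/(x_1^N,\dots,x_d^N)\to M$ sending $1$ to $m$ lifts to a chain map $\psi:K_\bullet(x^N)\to F_\bullet$, and this map satisfies (i). If $r\in J^N$, then $r\psi$ lifts the zero map, so $r\psi=\partial h+h\partial$ for some homotopy $h$. Since $F_{d+1}=0$, we find that
$$r\psi(e_1\wedge\dots\wedge e_d)=h\partial(e_1\wedge\dots\wedge e_d)\in(x_1^N,\dots,x_d^N)F_d.$$
This is (ii).
\end{proof}

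\begin{proof}[Proof of Corollary \ref{loj}]
Completion does not change $L_I(Q)$ and does not decrease $a$, so we may assume that $R$ is complete and equidimensional. Let $k,l\geq1$ with $k/l<L_I(Q)$. By Lemma \ref{curve}, there is a prime $\fkp_1$ with $\dim R/\fkp_1=1$ and $\ord_I(Q;\fkp_1)>k/l$. As $R$ is equidimensional and catenary, $\fkp_1$ belongs to a flag. The order of $Q$ along each member of this flag is at least $a$. Theorem \ref{main} (1) now gives
$$k/l+(d-1)a\leq N+d-1.$$
Let $k/l$ tend to $L_I(Q)$.
\end{proof}

\begin{Remarks}
We conclude with some comments on the sharpness of the bound and on its uses.
\begin{enumerate}
\item[$(1)$] Let $Q\subseteq k[[x_1,\dots,x_d]]$ be generated by a regular sequence of forms $f_1,\dots,f_d$ of degrees $\delta_1\leq\dots\leq\delta_d$. Choose a flag with $f_1,\dots,f_{d-i}\in\fkp_i$. Then $\ord_\fkm(Q;\fkp_i)\geq\delta_{d-i+1}$. By Macaulay's formula, equality holds in Theorem \ref{main} (1) when $I=\fkm$ and $N$ is the Loewy length of $R/Q$.

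\item[$(2)$] In a two-dimensional regular local ring with infinite residue field, Corollary \ref{loj} is optimal for every $\fkm$-primary ideal $\fka$, in the following sense. Let $a$ be the order of $\fka$, put $L=L_\fkm(\fka)$, and choose $q\geq1$ such that $qL$ is an integer. By the corollary, every parameter ideal $Q\subseteq\overline{\fka^q}$ has Loewy length at least $qa+qL-1$. This value is attained by $Q=(f^q,y^{qL})$, where $f\in\fka$ has order $a$ and $y$ is a general element of $\fkm$. Indeed, the initial forms of these two generators are a regular sequence.

\item[$(3)$] The primes in Theorem \ref{main} have to be nested. Let $B\geq3$ and $A\geq2B-2$, and consider
$$Q=(xz,\ yz+x^B,\ z^A+y^B)\subseteq k[[x,y,z]].$$
This ideal contains $xz$, $x^{B+1}$, $xy^B$, $yz^2$, $y^{B+1}$ and $z^{A+2}$, and hence $\fkm^{A+2}$. The bound in the theorem is thus $A+4$. The orders of $Q$ along the flag $0\subset(x)\subset(x,y)$ are $2$, $2$ and $A$, so the bound is attained. On the other hand, the orders along $0$, $(z)$ and $(x,y)$ add up to $A+B+2>A+4$.

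\item[$(4)$] Suppose that $R$ has prime characteristic $p$. For $q=p^e$, let $\nu(q)$ be the largest $n$ with $I^n\not\subseteq Q^{[q]}$. Theorem \ref{main} (1), applied to $Q^{[q]}\subseteq Q^q$, gives
$$\liminf_{q\to\infty}\frac{\nu(q)}{q}\geq\sum_{i=1}^d\ord_I(Q;\fkp_i).$$
If $R$ is formally equidimensional and $Q\subseteq I$, the F-threshold is therefore at least $d-1+L_I(Q)$. This is a quantitative form of the criterion from \cite{HMTW} recalled in the introduction.

\item[$(5)$] Let $R$ be Cohen-Macaulay of dimension $d\geq2$. Let $\varphi$ be an $r\times(d+r-1)$ matrix with entries in $\fkm$ whose cokernel is annihilated by $I^N$. The Buchsbaum-Rim complex \cite{BR} is then the minimal free resolution of the cokernel. The entries of its second differential generate the ideal $I_r(\varphi)$ of maximal minors, and those of the other differentials lie in $I_1(\varphi)$. Theorem \ref{main} (2) thus gives
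$$\ord_I(I_r(\varphi);\fkp_2)+\sum_{i\neq2}\ord_I(I_1(\varphi);\fkp_i)\leq N+d-1,$$
where $i$ runs over $1,3,4,\dots,d$.
\end{enumerate}
\end{Remarks}

\end{document}
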